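\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thmi}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\pa}{\partial}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Quasilinear waves on Kerr--de Sitter]{A short proof of global existence and decay for quasilinear waves on Kerr--de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L72, 35L05, 83C57}
\keywords{Quasilinear waves, Kerr--de Sitter space, trapping, red-shift, energy estimates}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hintz and Vasy on global existence and exponential decay for quasilinear wave and Klein--Gordon equations on slowly rotating Kerr--de Sitter space. It rests on one multiplier inequality, one commutator and a continuity argument. No decay or resolvent estimate is quoted, and neither invariant manifold theory nor Nash--Moser iteration is used. The forcing need only be small in $H^8$, and all derivatives of the solution then decay.
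\end{abstract}

\maketitle

\section{Introduction}

Hintz and Vasy \cite{HV} proved that quasilinear wave equations with small forcing on a slowly rotating Kerr--de Sitter black hole have global solutions, which converge exponentially to constants. The metric may depend on the solution itself, so the limiting geometry need not be Kerr--de Sitter and need not have any rotational symmetry. We reprove this theorem, including all the linear theory it needs, from textbook facts.

Fix $\Lambda,M>0$ with $9\Lambda M^2<1$, and $0<r_1<r_2$ such that $(r_1,r_2)$ contains both positive roots of $1-2M/r-\Lambda r^2/3$. For small angular momentum $a$, the Kerr--de Sitter metric $g_0$ is a smooth $t_*$-independent metric of signature $(+,-,-,-)$ on $\R_{t_*}\times[r_1,r_2]\times\Sph^2$, and it depends smoothly on $a$; see \cite[\S6]{Va}. The level sets of $t_*$ are spacelike. So are the hypersurfaces $r=r_1$ and $r=r_2$, which lie beyond the horizons. On
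\[
 \Omega=[0,\infty)_{t_*}\times[r_1,r_2]\times\Sph^2
\]
we study, with $\Box_g=-\dv_g\nabla^g$ and $m\geq0$, the problem
\begin{equation}\label{EqMain}
 (\Box_{g(u,du)}-m^2)u=f+q(u,du),\qquad u=\pa_{t_*}u=0\ \text{ at }t_*=0.
\end{equation}
Here $g=g(z,u,\zeta)$ and $q=q(z,u,\zeta)$ are real and smooth for $z\in\Omega$ and small $(u,\zeta)$. Taking components in a stationary frame, we assume:
\begin{enumerate}
\item[(H1)] $g$, $q$ and all their derivatives are bounded, $g(z,0,0)=g_0$, and $q$ vanishes to second order at $(u,\zeta)=0$.
\item[(H2)] If $m=0$, then $q(z,u,0)=0$, and $\pa_{t_*}g(z,u,0)\to0$ uniformly as $t_*\to\infty$.
\end{enumerate}
Let $H^{s,\alpha}=e^{-\alpha t_*}H^s(\Omega)$ and $H^{\infty,\alpha}=\bigcap_sH^{s,\alpha}$.

\begin{thmi}\label{ThmMain}
There are $a_0,m_0>0$ such that for $|a|\leq a_0$ and $0\leq m\leq m_0$ there is $\alpha_0>0$ with the following property. Given $g,q$ as above and $0<\alpha<\alpha_0$, there is $\epsilon>0$ such that for every real $f\in H^{\infty,\alpha}$ with $\|f\|_{H^{8,\alpha}}\leq\epsilon$, the problem \eqref{EqMain} has a unique real solution $u\in C^\infty(\Omega)$. Moreover,
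\[
 u-c\in H^{\infty,\alpha}
\]
for some $c\in\R$, and $c=0$ if $m>0$.
\end{thmi}

This contains the main result of \cite{HV}, namely Theorem~2 there and its special case Theorem~1. Their spaces $H_{\mathrm b}^{s,\alpha}$ are our $H^{s,\alpha}$. Their $g$ is smooth in $e^{-t_*}$. Their $q$ is a sum of monomials of degree at least two, each containing a derivative of $u$ if $m=0$, with coefficients in $C^\infty+H_{\mathrm b}^\infty$. Hence (H1) and (H2) hold. Theorem~\ref{ThmMain} is slightly stronger than their statement, which asks for smallness in $H^{12,\alpha}$ and, for $m=0$, gives a remainder in $H^{s,\alpha}$ under a smallness condition depending on $s$. We do not treat the extensions to vector bundles and larger $a$ in \cite[Theorems~3 and 4]{HV}, which are conditional on spectral hypotheses.

We turn to earlier work. Linear decay on these spacetimes was established by Dafermos and Rodnianski \cite{DR07}, Bony and H\"afner \cite{BH}, Dyatlov \cite{Dy11} and Vasy \cite{Va}, among others. The role of normally hyperbolic trapping was identified by Wunsch and Zworski \cite{WZ}. The proof in \cite{HV} takes as input the Fredholm theory of \cite{Va}, the location of resonances from \cite{Dy11}, Dyatlov's spectral gap theorem \cite{Dy16}, and the structural stability of normally hyperbolic manifolds. It then develops tame microlocal estimates in the non-smooth calculus of \cite{Hi16} and applies the Nash--Moser theorem.

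Nash--Moser iteration has since been avoided in related problems. Fang \cite{Fa1} reproved the stability of slowly rotating Kerr--de Sitter black holes \cite{HV18} by a bootstrap argument, based on the linear theory in \cite{Fa2}. Closest to this paper is the elementary treatment by Mavrogiannis \cite{Ma2} of the case $a=0$, $g=g(du)$, $q$ quadratic in $du$. It builds on \cite{Ma1} and the Morawetz estimate of \cite{DR07}; the corresponding linear theory for $a\neq0$ uses Carter's separation of variables \cite{Ma3}. In these works the limiting metric is exactly Kerr--de Sitter.

Several of our ideas are borrowed. Interpolation between decay at low order and slow growth at high order is used in \cite{Fa1,Ma2}. Our time function is that of \cite{Ma1}, and our vector field $\pa_x$ is a rescaling of the commutator of Holzegel and Kauffman \cite{HK} and Mavrogiannis \cite{Ma1}. That a quantized defining function of the unstable manifold produces a damped equation, which prevents concentration at the trapped set, is the mechanism of \cite{Dy16}. Hintz \cite{Hi18} extended it to asymptotically stationary metrics by propagating the unstable manifold forward in time. Red-shift commutation is due to Dafermos and Rodnianski \cite{DR08}, and its use for spectral questions appears in Warnick \cite{Wa}. Top order currents that are Killing near the trapped set and have nonnegative bulk are used by Dafermos, Holzegel, Rodnianski and Taylor \cite{DHRT}.

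\section{Overview of the proof and the linear result}\label{SecOverview}

The proof is organized around a normal form of the metric for $a=0$. Put
\[
 \nu=\sqrt{\frac{1-9\Lambda M^2}{27M^2}},\qquad
 x=\frac1\nu\Big(\frac1{3M}-\frac1r\Big),\qquad
 v=\frac{(1-3M/r)\sqrt{1+6M/r}}{\sqrt{1-9\Lambda M^2}}.
\]
Then $1-2M/r-\Lambda r^2/3=\nu^2r^2(1-v^2)$. If $t_s$ is the static time and $dt=\nu\,dt_s-v(1-v^2)^{-1}dx$, the Schwarzschild--de Sitter metric becomes
\[
 r^2\big(dt^2-(dx-v\,dt)^2-d\omega^2\big).
\]
The function $t-\nu t_*$ is a smooth function of $r\in[r_1,r_2]$, which we normalize to be nonnegative. We make the same change of variables $(t_*,r)\mapsto(t,x)$ for $a\neq0$.

Write $X=[x_1,x_2]\times\Sph^2$ for the spatial domain. The photon sphere is $\{x=0\}=\{v=0\}$, the horizons are $\{v=\pm1\}$, and $v(x_1)<-1$, $v(x_2)>1$. Since $dv/dr$ is a positive multiple of $r^{-3}(1+6M/r)^{-1/2}$, we have
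\begin{equation}\label{EqKappa}
 v':=dv/dx\geq\kappa>0\quad\text{on all of }[x_1,x_2].
\end{equation}

We use the measure $dt\,dx\,d\omega$ for integrals and divergences. Let $R_1,R_2,R_3$ be the rotation fields on $\Sph^2$, so that $\sum R_j^2=\Delta_\omega$, and let $\pa_0,\dots,\pa_4$ stand for $\pa_t,\pa_x,R_1,R_2,R_3$. Set
\begin{gather*}
 D=\pa_t+v\pa_x,\qquad |\pa w|^2=|Dw|^2+|\pa_xw|^2+|\nabla_\omega w|^2,\\
 p_0(dw,dw)=(Dw)^2-(\pa_xw)^2-|\nabla_\omega w|^2.
\end{gather*}
For a dual metric $p$ let $L_pw=\dv(p\,dw)$; thus $L_{p_0}=(D+v')D-\pa_x^2-\Delta_\omega$. With $p_a=r^2g_0^{-1}$ and $|dg_0|=r^2\rho^2\,dt\,dx\,d\omega$, we have
\begin{equation}\label{EqPa}
 P_au:=-r^2\Box_{g_0}u=\rho^{-2}\dv(\rho^2p_a\,du),\qquad
 \rho P_a\rho^{-1}=L_{p_a}+\text{potential}.
\end{equation}
For $a=0$ we have $\rho=r$, and $p_a$ is the form $p_0$ above.

Let $\cM_T=\{t\leq T\}\subset\R\times X$, where $T=\infty$ is allowed, and $S_t=[t-1,t]\times X$. With $T$ given by the context, put
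\[
 \|w\|_{s,\beta}^2=\sum_{|I|\leq s}\int_{\cM_T}e^{2\beta t}|\pa^Iw|^2,\qquad \|w\|_s=\|w\|_{s,0},\qquad\|w\|=\|w\|_0.
\]
We call a smooth function \emph{forward} if it vanishes for $t\ll0$. Fix a large integer $k$, as in (T3) below. An operator on $\R\times X$ is \emph{$\delta$-close to $P_0$} if it has the form
\[
 P=P_0+\sum\tilde A^{ij}\pa_i\pa_j+\sum\tilde B^i\pa_i,\qquad\|\tilde A\|_{C^k}+\|\tilde B\|_{C^k}\leq\delta,
\]
with smooth real coefficients. The perturbation need not be stationary or decay in time.

\begin{thmi}\label{ThmLinear}
There are $\gamma\in(0,1]$ and $\delta,C>0$ such that if $P$ is $\delta$-close to $P_0$, then
\[
 \|\pa u\|_{0,\beta}\leq C\|Pu\|_{1,\beta}
\]
for all $\beta\leq\gamma$, all $T\in\R$ and all forward functions $u$ on $\cM_T$.
\end{thmi}

The reason is the identity
\[
 \pa_xL_{p_0}=(L_{p_0}+2v'D)\pa_x+\text{first order terms}.
\]
By \eqref{EqKappa}, $\pa_xw$ solves a wave equation that is damped \emph{everywhere}. The commutator of \cite{Ma1} is $\sqrt{1-v^2}\,\pa_x$. Without the square root it is smooth across the horizons, and it handles trapping and red-shift at once. A weighted energy estimate controls $v\,\pa w$, and Heisenberg's inequality for the pair $(v,\pa_x)$ removes the degeneracy at $v=0$.

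For a perturbed operator, $\pa_x$ must be corrected by a small operator acting in $(t,\omega)$. Its symbol solves an equation of Burgers type, which is again damped by $v'$. The remaining error in the estimate involves finitely many spherical harmonics, and these are handled by an ordinary differential equation for $a=0$.

For the nonlinear problem we apply Theorem~\ref{ThmLinear} only with the unknown in the coefficients frozen to a constant, so no rough symbols occur. The loss of derivatives is made up by interpolating with an energy estimate, under which every Sobolev norm grows at an arbitrarily small exponential rate.

We use the following standard facts without proof.
\begin{enumerate}
\item[(T1)] \emph{Local theory} \cite[Ch.~6]{Ho97}, \cite[Ch.~16]{Ta}. The lateral boundary is spacelike and causal curves exit through it, so no boundary condition is needed. Linear wave equations have unique forward solutions. Each Sobolev norm of a free solution grows at most exponentially, at a rate determined by finitely many derivatives of the coefficients. Quasilinear equations have unique smooth local solutions, which continue while they are small in $C^2$. If $\|f\|_{H^8}$ is small, the solution of \eqref{EqMain} exists for $t_*\leq1$, and $\|u\|_{H^9}\leq C\|f\|_{H^8}$ there.
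\item[(T2)] \emph{Calculus inequalities}: those of Sobolev, Poincar\'e and Hardy, trace, extension and interpolation inequalities, and Moser's inequality \cite[Ch.~13]{Ta}
\[
 \|\pa^{I_1}W\cdots\pa^{I_n}W\|_{L^2(S_t)}\leq C\|W\|_{L^\infty(S_t)}^{n-1}\|W\|_{H^s(S_t)},\qquad\textstyle\sum|I_j|\leq s.
\]
\item[(T3)] \emph{Symbol calculus} on $\R\times\Sph^2$, uniformly in $t$ \cite[\S18.1]{Ho3}: Sobolev boundedness, and the principal symbols of products, adjoints and commutators, with remainders one order lower. The bounds we use involve a fixed finite number of derivatives of the symbols, and $k-3$ is chosen larger than that number.
\item[(T4)] \emph{Quasi-compactness} \cite[Theorem~V.3.7]{EN}. A strongly continuous semigroup decays exponentially if it has essential norm less than $1$ at some time and its generator has no eigenvalue with $\Re\lambda\geq0$.
\end{enumerate}

The energy estimates are proved in \S\ref{SecEnergy}. In \S\ref{SecLinear} we prove Theorem~\ref{ThmLinear} and its Klein--Gordon analogue. Theorem~\ref{ThmMain} is proved in \S\ref{SecNonlinear}.

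\section{Energy estimates}\label{SecEnergy}

In this section $T\leq\infty$, $w\in H^2(\cM_T)$, and all dual metrics are close to $p_0$ in $C^1$. We take $w$ real. Since the coefficients are real, the norm estimates extend to complex $w$.

\subsection{The multiplier inequality}
Recall that if a vector $Z$ and a covector $\vartheta$ are future timelike for $p$, then
\begin{equation}\label{EqDEC}
 p(\vartheta,dw)\,Zw-\tfrac12\vartheta(Z)\,p(dw,dw)\geq c_0|\pa w|^2.
\end{equation}
Here and below $c_0$ denotes a positive constant.

\begin{lemma}\label{LemMult}
Let $Z$ be uniformly future timelike for $p$ and bounded in $C^2$. Let $Y$ be a bounded vector field and $n$ a function bounded in $C^1$. Put $L=L_p+Y$ and
\[
 K=\big(\tfrac12\cL_Zp+np\big)(dw,dw)+Yw\,Zw,
\]
where $\cL_Z$ is the Lie derivative. Then, with $C$ depending only on these bounds,
\[
 \int_{\cM_T}K\leq\|Lw\|\,\|Zw\|+C\|w\|\big(\|Lw\|+\|w\|_1\big).
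\]
\end{lemma}

\begin{proof}
With $\tilde n=n-\frac12\dv Z$, the product rule gives
\begin{align*}
 K={}&Lw\,Zw-\tilde nw\,L_pw-w\,p(d\tilde n,dw)\\
 &-\dv\big(Zw\,p\,dw-\tfrac12p(dw,dw)Z-\tilde nw\,p\,dw\big).
\end{align*}
The outward conormals of $\cM_T$ are $dt$ at $t=T$, $dx$ at $x_2$ and $-dx$ at $x_1$. All are future timelike. By \eqref{EqDEC}, the boundary integrand is therefore at most $-c_0|\pa w|^2+C|w||\pa w|\leq Cw^2$. Finally, $\int_{\pa\cM_T}w^2\leq C\|w\|\|w\|_1$.
\end{proof}

\subsection{Morawetz, damped and stationary estimates}

\begin{prop}\label{PropEnergy}
There are $\delta_0,C>0$ such that the following holds. In (a) and (b), let $L=L_p+Y+2bD$, where $\|p-p_0\|_{C^1}+\|Y\|_{C^0}\leq\delta\leq\delta_0$, and let $C_b$ denote constants depending on $\|b\|_{C^1}$.
\begin{enumerate}
\item[(a)] If $b\geq-\delta$, then $\|v\,\pa w\|^2\leq C\delta\|w\|_1^2+C_b\|w\|_1(\|Lw\|+\|w\|)$.
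\item[(b)] If $b\geq\lambda\geq\kappa/2$, then $\|w\|_1\leq C\lambda^{-1}\|Lw\|+C_b\|w\|$.
\item[(c)] Let $\bar p$ be independent of $t$, with $\|\bar p-p_0\|_{C^2}\leq\delta_0$. Let $0<\sigma\leq1$ and $L=L_p+Y+2\sigma\bar p\,dt$, where $\|p-\bar p\|_{C^1}+\|Y\|_{C^0}\leq\delta_0\sigma$. Then $\|w\|_1\leq C_\sigma(\|Lw\|+\|w\|)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a smooth function $h$ on $[0,\infty)$ with $0<-h'<2h$, and with $h(s)=1-s$ for $s\leq\frac14$. Let $Z_0=h(v^2)D$. Since $[D,\pa_x]=-v'\pa_x$, we find
\begin{align*}
 \tfrac12\cL_{Z_0}p_0(dw,dw)&=[Z_0,D]w\,Dw-[Z_0,\pa_x]w\,\pa_xw\\
 &=v'\big(-2h'\,(vDw)^2+2h'\,(vDw)\,\pa_xw+h\,(\pa_xw)^2\big).
\end{align*}
This is positive definite in $(vDw,\pa_xw)$ because $0<-h'<2h$. Taking $n_0$ to be a small negative multiple of $v^2$, we obtain
\begin{equation}\label{EqBulk}
 \big(\tfrac12\cL_{Z_0}p_0+n_0p_0\big)(dw,dw)\geq c_0v^2|\pa w|^2.
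\end{equation}

For (a) and (b), use Lemma~\ref{LemMult} with $Z=Z_0$ and $n=n_0-hb$. Since $2(Dw)^2-p_0(dw,dw)=|\pa w|^2$,
\[
 K\geq\big(c_0v^2+hb-C\delta(1+|b|)\big)|\pa w|^2.
\]
This gives (a). In case (b) it gives
\[
 c_0\lambda\|w\|_1^2\leq C\|Lw\|\|w\|_1+C_b\|w\|(\|Lw\|+\|w\|_1),
\]
and Young's inequality finishes the proof.

For (c), let $Z_1=Z_0+v(p_0-\bar p)\,dx$. Where $|v|\leq\frac12$ we have $Z_0=(1-v^2)D=\pa_t-v\,p_0\,dx$, and so $Z_1=\pa_t-v\,\bar p\,dx$. Choose $\chi(x)$ equal to $0$ for $|v|\leq\frac14$ and to $1$ for $|v|\geq\frac12$, with $v\chi'\geq0$. Put
\[
 Z=(1-\chi)\pa_t+\chi Z_1,\qquad n=\chi n_0-\sigma\,dt(Z).
\]
Then $Z$ is future timelike. Suppose first that $p=\bar p$ and $Y=0$. As $\cL_{\pa_t}\bar p=0$,
\begin{align*}
 K={}&\chi\big(\tfrac12\cL_{Z_1}\bar p+n_0\bar p\big)(dw,dw)+v\chi'\,\bar p(dx,dw)^2\\
 &+\sigma\big(2\bar p(dt,dw)\,Zw-dt(Z)\,\bar p(dw,dw)\big).
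\end{align*}
The first term is nonnegative for small $\delta_0$ by \eqref{EqBulk}, since $|v|\geq\frac14$ on the support of $\chi$. The second is nonnegative. The third is at least $c_0\sigma|\pa w|^2$ by \eqref{EqDEC}. For general $p$ and $Y$, the form $K$ changes by at most $C\delta_0\sigma|\pa w|^2$. Now apply Lemma~\ref{LemMult}.
\end{proof}

\section{Trapping and linear decay}\label{SecLinear}

Let $P$ be $\delta$-close to $P_0$, with $\delta\leq\gamma\leq1$ small, and assume that $P=P_0$ for $t\ll0$. By (T1) there is $\beta_0\geq1$, independent of $P$, such that forward solutions with compactly supported forcing satisfy $\|u\|_{3,-\beta_0}<\infty$ on $\cM_\infty$. Fix a smooth nonincreasing $\theta_0(t)$ which vanishes for $t\leq0$ and has slope $-\beta_0-1$ for $t\geq1$. Put $\theta=\gamma t+\theta_0$. By \eqref{EqPa},
\begin{equation}\label{EqL}
 L:=e^\theta rPr^{-1}e^{-\theta}=L_p+Y-2\theta'D+V,
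\end{equation}
where $\|p-p_0\|_{C^k}+\|Y\|_{C^{k-1}}\leq C\delta$ and $\|V\|_{C^{k-1}}\leq C$. Up to the end of \S\ref{SubsecProofLin}, norms are taken on $\cM_\infty$, and $C$ does not depend on $\gamma$ or $\delta$.

\subsection{The unstable manifold}
Write covectors as $\tau\,dt+\xi\,dx+\eta$ with $\eta\in T^*\Sph^2$, so that $p_0=(\tau+v\xi)^2-\xi^2-|\eta|^2$. A \emph{tangential symbol} is a smooth function of $(t,x,\omega,\tau,\eta)$ that is positively homogeneous in $(\tau,\eta)\neq0$. We call it $O(\delta)$ if its $C^{k-3}$ norm on $\tau^2+|\eta|^2=1$ is at most $C\delta$. Let $H_p=\{p,\cdot\}$ be the Hamilton field.

\begin{lemma}\label{LemSymbol}
There are real $O(\delta)$ tangential symbols $\ell,b_1$ of degree one and $e,b_0$ of degree zero, with $\ell$ supported in $|\eta|\geq|\tau|/2$, such that $\phi=\xi-\ell$ satisfies
\begin{equation}\label{EqSymbol}
 H_p\phi=-2v'(\tau+v\xi)\phi+ep+(b_0\xi+b_1)\phi.
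\end{equation}
\end{lemma}

\begin{proof}
The roots of $p$ in $\tau$ are $\lambda_\pm=-v\xi\pm\sqrt{\xi^2+|\eta|^2}+O(\delta)$. For each sign we look for $\ell_\pm(t,x,\omega,\eta)$, of degree one in $\eta$ and zero for $t\ll0$, such that $\{\tau-\lambda_\pm,\xi-\ell_\pm\}=0$ at $\xi=\ell_\pm$. Dropping the subscript, this says
\[
 \pa_t\ell-(\pa_\xi\lambda)\,\pa_x\ell-\{\lambda,\ell\}_{T^*\Sph^2}=\pa_x\lambda,
\]
with the derivatives of $\lambda$ evaluated at $\xi=\ell$. Restrict to $|\eta|=1$, using Euler's identity for the radial derivative. The equation becomes
\begin{equation}\label{EqBurgers}
 (D\mp H_{|\eta|}+W)\ell+v'\ell=s.
\end{equation}
Here $H_{|\eta|}$ is the geodesic field on $S^*\Sph^2$. The vector field $W$ on $[x_1,x_2]\times S^*\Sph^2$ and the function $s$ depend smoothly on $t$, the point and the value of $\ell$. Let $m_j$ be the $C^j$ norm of $\ell$ up to a given time. As long as $m_{k-1}\leq1$,
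\[
 \|W\|_{C^{k-1}}\leq C(\delta+m_{k-1}),\qquad\|s\|_{C^{k-1}}\leq C\delta.
\]

The lifts of $R_1,R_2,R_3$ to $S^*\Sph^2$ span its tangent spaces and commute with $H_{|\eta|}$. Let $\Gamma$ be a product of $j\leq k-1$ fields chosen among these lifts, $\pa_t$ and $\pa_x$, with $\pa_x$ occurring $i$ times. With $m_{-1}=0$, \eqref{EqBurgers} gives
\[
 \big|\big(D\mp H_{|\eta|}+W+(1+i)v'\big)\Gamma\ell\big|\leq C(m_{j-1}+\delta+m_{k-1}^2).
\]
While $W$ is small, the transport field points outward at $x_1$ and $x_2$, so its backward integral curves stay in the domain. Integrating along them and using \eqref{EqKappa}, we get $m_j\leq C(m_{j-1}+\delta+m_{k-1}^2)$. Hence $m_{k-1}\leq C(\delta+m_{k-1}^2)$. By continuity $m_{k-1}\leq C\delta$, and so the smooth solution given by the method of characteristics exists for all time.

Now put $\ell=\sum_\pm\chi(\pm\tau/|\eta|)\ell_\pm$, where $\chi\in C_c^\infty((\frac12,2))$ equals $1$ near $1$. The zeros of the tangential symbol $p|_{\xi=\ell}=\tau^2-|\eta|^2+O(\delta)$ are simple in $\tau$. They lie at $\tau=\lambda_\pm$, inside the regions where $\ell=\ell_\pm$. By construction, $H_p\phi|_{\xi=\ell}$ vanishes there. As this last symbol has size $C\delta$ in $C^{k-2}$, the quotient $e=(H_p\phi/p)|_{\xi=\ell}$ is smooth and $O(\delta)$. Finally, $H_p\phi+2v'(\tau+v\xi)\phi-ep$ is a quadratic polynomial in $\xi$ with $O(\delta)$ coefficients which vanishes at $\xi=\ell$. Dividing it by $\xi-\ell$ gives $b_0$ and $b_1$.
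\end{proof}

\subsection{The estimate modulo lower order terms}
We quantize tangential symbols in $(t,\omega)$, with $x$ as a parameter, so the boundary plays no role. Let $A_j$ be a quantization of the degree zero symbol $\eta(R_j)\ell/|\eta|^2$, and put
\begin{equation}\label{EqG}
 A=\sum_{j=1}^3R_jA_j,\qquad G=\pa_x-A.
\end{equation}
The principal symbol of $A$ is $i\ell$. Thus $A+A^*$ is bounded on $L^2$, and $[G,\pa_i]$ is bounded from $H^1$ to $L^2$.

\begin{prop}\label{PropHigh}
There are $\gamma_0,C>0$ such that for $\delta\leq\gamma\leq\gamma_0$ and $w\in H^3(\cM_\infty)$,
\[
 \|w\|_1+\|Gw\|_1\leq C\cF,\qquad\cF:=\|Lw\|_1+\|w\|.
\]
\end{prop}

\begin{proof}
Let $E,B_0,B_1$ be quantizations of $e,b_0,ib_1$. The principal symbols of $L$, $G$ and $[L,G]$ are $-p$, $i\phi$ and $-H_p\phi$. Comparing coefficients of powers of $\pa_x$ by means of \eqref{EqSymbol}, we find
\[
 [L,G]=EL+(B_0\pa_x+B_1-2v'D)G+\cR_{-1}\pa_x^2+\cR_0\pa_x+\cR_1,
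\]
with $\cR_j$ tangential of order $j$. Writing $p^{xx}=p(dx,dx)$, we have
\[
 \cR_{-1}=(2vv'-\pa_xp^{xx})-[p^{xx},A]-Ep^{xx}-B_0,
\]
so $\cR_{-1}$ has size $O(\delta)$. Since $\pa_x^2w=\pa_xGw+A\pa_xw+[\pa_x,A]w$, it follows that
\[
 \|(L+2v'D)Gw\|\leq C\big(\|Lw\|_1+\|w\|_1+\delta\|Gw\|_1\big).
\]
Apply Proposition~\ref{PropEnergy}(b) to $Gw$, with $b=v'-\theta'\geq\kappa/2$. The potential in \eqref{EqL} only contributes $C\|Gw\|\leq C\|w\|_1$. For small $\delta$ we get
\begin{equation}\label{EqGw}
 \|Gw\|_1\leq C(\|w\|_1+\cF).
\end{equation}

Next let $\chi=x(1-x/x_1)(1-x/x_2)$. It vanishes at $x_1$ and $x_2$, and it satisfies $|\chi|\leq C|v|$ and $1\leq\chi'+C|v|$. Since $\chi$ commutes with $A$, for $\psi\in H^1$ we have
\[
 \int\chi'|\psi|^2=-2\Re\langle\pa_x\psi,\chi\psi\rangle=-2\Re\langle G\psi,\chi\psi\rangle-\langle(A+A^*)\psi,\chi\psi\rangle.
\]
This gives the Heisenberg inequality
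\[
 \|\psi\|^2\leq C\|v\psi\|\big(\|G\psi\|+\|\psi\|\big).
\]
Taking $\psi=\pa_iw$ and using \eqref{EqGw}, we obtain $\|\pa w\|^2\leq C\|v\,\pa w\|(\|w\|_1+\cF)$. Hence
\[
 \|w\|_1^2\leq C\|v\,\pa w\|^2+C\cF^2\leq C\gamma\|w\|_1^2+C\|w\|_1\cF+C\cF^2,
\]
where the second step is Proposition~\ref{PropEnergy}(a) with $b=-\theta'\geq-\gamma$. For small $\gamma$ this yields $\|w\|_1\leq C\cF$, and \eqref{EqGw} gives the rest.
\end{proof}

\subsection{Bounded angular momenta}
Let $\Pi_J$ be the projection onto spherical harmonics of degree at most $J$.

\begin{lemma}\label{LemLow}
For each $J$ there are $C_J,\gamma_J>0$ such that solutions of $P_0u=0$ with $u=\Pi_Ju$ satisfy $\|\pa u(t)\|_{L^2(X)}\leq C_Je^{-\gamma_Jt}\|\pa u(0)\|_{L^2(X)}$ for $t\geq0$.
\end{lemma}

\begin{proof}
Fix a spherical harmonic of degree $j$, and let $S(t)$ be the solution semigroup on Cauchy data $\mathbf u\in(H^1\times L^2)([x_1,x_2])$. The functions $\psi_\pm=(D\pm\pa_x)(ru)$ satisfy
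\[
 \pa_t\psi_\pm+\pa_x\big((v\mp1)\psi_\pm\big)=V_j(x)u
\]
with $V_j$ smooth. Therefore $\frac d{dt}\|\psi_\pm\|_{L^2}^2\leq-\kappa\|\psi_\pm\|_{L^2}^2+C_j\|u\|_{L^2}\|\psi_\pm\|_{L^2}$, and
\[
 \|S(t)\mathbf u\|\leq C_je^{-\kappa t/2}\|\mathbf u\|+C_j\sup_{0\leq s\leq t}\|u(s)\|_{L^2}.
\]
By the theorems of Rellich and Arzel\`a--Ascoli, the last term tends to zero along weakly null sequences of data. So the essential norm of $S(t)$ is at most $C_je^{-\kappa t/2}$. If $j=0$, we pass to the quotient by the constant solutions. By (T4), it remains to exclude eigenvalues $\lambda$ with $\Re\lambda\geq0$.

Unless $\lambda=j=0$, an eigenvector gives a solution $e^{\lambda t}U(x)$ with $0\neq U\in H^1$ and
\[
 \lambda r^2(\lambda U+vU')+\big(\lambda r^2vU-r^2(1-v^2)U'\big)'+j(j+1)r^2U=0.
\]
The function $(1-v^2)U'$ is in $H^1$ by this equation. It vanishes at the horizons $x_\pm=v^{-1}(\pm1)$ because $U'\in L^2$. Multiply by $\overline{\lambda U}$, integrate and take real parts:
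\[
 \Re\lambda\int_{x_-}^{x_+}r^2\Big(\big(|\lambda|^2+j(j+1)\big)|U|^2+(1-v^2)|U'|^2\Big)dx+|\lambda|^2\sum_\pm|rU|^2(x_\pm)=0.
\]
Thus $U(x_\pm)=0$ if $\lambda\neq0$. If $\lambda=0$ and $j\geq1$, multiplication by $\bar U$ gives the same conclusion. The points $x_\pm$ are regular singular points with indicial roots $0$ and $-\lambda/v'(x_\pm)$. Neither root has positive real part, so no nonzero solution tends to zero at $x_\pm$ from either side. Hence $U=0$, a contradiction.

If $\lambda=j=0$, an eigenvector in the quotient gives a solution $ct+U(x)$. Then $cr^2v-r^2(1-v^2)U'$ is constant. Evaluating at $x_\pm$ gives $cr(x_+)^2=-cr(x_-)^2$. So $c=0$ and $U'=0$, and the vector is zero in the quotient.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmLinear}}\label{SubsecProofLin}
It suffices to take $\beta=\gamma$, because $e^{2(\beta-\gamma)t}1_{t\leq T}$ is a positive superposition of the functions $1_{t\leq T'}$ with $T'\leq T$. By translation we may take $T=0$. Cutting off $P-P_0$ in the region where $u$ vanishes, we may assume $P=P_0$ for $t\ll0$.

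Extend $Pu$ smoothly to $t>0$ so that it vanishes for $t\geq1$ and $\|Pu\|_{H^1(S_1)}\leq C\|Pu\|_{H^1(S_0)}$, and extend $u$ as the forward solution. Let $c$ be the mean of $u$ over $S_0$, and put $w=e^\theta r(u-c)$. Then $w\in H^3(\cM_\infty)$ and $Lw=e^\theta rPu$. It is enough to prove $\|w\|_1\leq C_\gamma\|Lw\|_1$.

We have $\|w\|\leq CJ^{-1}\|w\|_1+\|\Pi_Jw\|$. For a fixed large $J$, independent of $\gamma$ and $\delta$, Proposition~\ref{PropHigh} therefore gives
\begin{equation}\label{EqHighJ}
 \|w\|_1+\|Gw\|_1\leq C\big(\|Lw\|_1+\|\Pi_Jw\|\big).
\end{equation}
Now fix $\gamma<\min(\gamma_0,\gamma_J)$. Then
\begin{equation}\label{EqLowJ}
 \|\Pi_Jw\|\leq C_\gamma\|e^\theta\pa\Pi_Ju\|\leq C_\gamma\|e^\theta\Pi_JP_0u\|.
\end{equation}
The first step is Poincar\'e's inequality on $S_0$ together with Hardy's inequality in $t$; note that $e^\theta$ decays exponentially at both ends. The second follows from Lemma~\ref{LemLow}, Duhamel's formula and $\theta'\leq\gamma<\gamma_J$.

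To replace $P_0$ by $P$, let $\|\cdot\|_-$ be the norm of $L^2_{t,x}H^{-1}(\Sph^2)$. We claim that
\[
 \|\pa_i\pa_jw\|_-\leq C\big(\|Lw\|+\|w\|_1+\|Gw\|_1\big).
\]
This is clear if one of the two fields is a rotation. If one is $\pa_x$, use $\pa_x=G+\sum R_lA_l$ from \eqref{EqG}. The remaining derivative $\pa_t^2w$ is expressed in terms of the others and $Lw$. Since $\|\Pi_J\cdot\|\leq C_J\|\cdot\|_-$, it follows that
\[
 \|e^\theta\Pi_JP_0u\|\leq C\|Lw\|+C\delta\big(\|w\|_1+\|Gw\|_1\big).
\]
Insert this into \eqref{EqLowJ} and \eqref{EqHighJ}, and take $\delta$ small. \qed

\subsection{Small positive mass}
From now on $|a|$ is so small that $P_a$ is $\delta/2$-close to $P_0$.

\begin{cor}\label{CorKG}
For small $m>0$ there are $\gamma_m\in(0,\gamma]$ and $C_m$ such that
\[
 \|u\|_{1,\gamma_m}\leq C_m\|(P_a+m^2r^2)u\|_{1,\gamma_m}
\]
for all $T\in\R$ and all forward functions $u$ on $\cM_T$.
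\end{cor}

\begin{proof}
Let $F=(P_a+m^2r^2)u$. Let $X_e\subset X$ be the region between the horizons of $g_0$, and define
\[
 Q(t)=\int_{\{t\}\times X_e}\rho^2p_a(dt,du)\,dx\,d\omega+\int_{\{t\}\times\pa X_e}\rho^2|p_a(dx,dt)|\,u\,d\omega.
\]
On a horizon with outward conormal $\pm dx$, the field $\pm\rho^2p_a\,dx$ is a combination of $\pa_t$ and the axial Killing field, with axisymmetric coefficients. The coefficient of $\pa_t$ is positive, since it equals $r^2$ when $a=0$. The axial part of the flux integrates to zero. So \eqref{EqPa} and the divergence theorem give $Q'=\int_{X_e}\rho^2P_au$. (Compare the computation of the zero resonance in \cite{Dy11}.)

Let $Q_1>0$ be the value of $Q$ for $u=1$. The Poincar\'e and trace inequalities give $\|u-Q/Q_1\|_{L^2(X)}\leq C\|\pa u\|_{L^2(X)}$. With $\lambda=Q_1^{-1}\int_{X_e}\rho^2r^2>0$, it follows that
\[
 |Q'+\lambda m^2Q|\leq C\|F\|_{L^2(X)}+Cm^2\|\pa u\|_{L^2(X)}.
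\]
Put $\gamma_m=\lambda m^2/2$. Integrating this inequality and then using Theorem~\ref{ThmLinear}, we get
\[
 \|u\|_{1,\gamma_m}\leq C\|\pa u\|_{0,\gamma_m}+Cm^{-2}\|F\|_{0,\gamma_m}\leq Cm^2\|u\|_{1,\gamma_m}+Cm^{-2}\|F\|_{1,\gamma_m},
\]
with $C$ independent of $m$. For small $m$ the first term is absorbed.
\end{proof}

\section{Quasilinear wave and Klein--Gordon equations}\label{SecNonlinear}

\subsection{The forward problem}
After multiplication by $-r^2$, and renaming $f$, the equation in \eqref{EqMain} reads $P[u]u=f$, where
\[
 P[U]=\sum A^{ij}(z,U,\pa U)\pa_i\pa_j+\sum B^i(z,U,\pa U)\pa_i+V(z,U).
\]
The second derivatives of $u$ that come from differentiating $g(u,du)$ are included in the first sum. They carry a factor $\pa u$, so $A^{ij}(z,U,0)$ are the components of $r^2g(z,U,0)^{-1}$. By (H1) and (H2) we can arrange that $P[0]=P_a+m^2r^2$, and that $V=0$ if $m=0$.

We may assume that the equation is posed on $\R\times X$, that $u$ and $f$ vanish for $t\leq0$, and, after rescaling $\alpha$ and $\epsilon$, that on $\cM_\infty$
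\begin{equation}\label{EqSmallf}
 \|f\|_{7,\alpha}\leq\epsilon,\qquad\|f\|_{N,\alpha}<\infty\ \text{ for all }N.
\end{equation}
Indeed, let $u_{\mathrm{loc}}$ be the solution for $t_*\leq1$ given by (T1). Let $\chi(t_*)$ be $0$ for $t_*\leq\frac13$ and $1$ for $t_*\geq\frac23$. Replace $f$ by $P[\chi u_{\mathrm{loc}}](\chi u_{\mathrm{loc}})$ for $t_*\leq1$; this is small in $H^7$. Cut off $P[U]-P[0]$ within $0<t_*<\frac13$. The forward solution of the new problem equals $\chi u_{\mathrm{loc}}$ for $t_*\leq1$, so it continues $u_{\mathrm{loc}}$.

To treat both equations at once, write $u'=(\pa u,mu)$. Call a constant $c$ \emph{admissible} if $m=0$ and $P[c]$ is $\delta$-close to $P_0$, or if $m>0$ and $c=0$. For $m=0$ all small constants are admissible. If $m>0$, replace $\gamma$ by $\gamma_m$. By Theorem~\ref{ThmLinear} and Corollary~\ref{CorKG}, every forward function on $\cM_T$ satisfies
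\begin{equation}\label{EqDecay}
 \|u'\|_{0,\gamma}\leq C\|P[c]u\|_{1,\gamma}\qquad\text{for admissible }c.
\end{equation}

\subsection{Slow growth of high norms}
In the next proof we shrink $\delta$, and hence $a_0$, once more. The new bound does not depend on $\sigma$, $N$, $m$, $g$ or $q$.

\begin{prop}\label{PropGrowth}
Let $0<\sigma\leq1$. There is $\mu>0$, and for each $N\geq1$ there are $\mu_N,C_N>0$, with the following property. Let $u$ be forward on $\cM_T$, $T<\infty$, and let $U$ be either $u$ or a constant. Suppose that $\|U\|_{C^2}\leq\mu$ and that, for some $t_0\leq T$,
\begin{equation}\label{EqLate}
 |(\pa_tA^{ij})(z,U,0)|+|\pa U|+|\pa^2U|\leq\mu_N\qquad\text{for }t\geq t_0-1.
\end{equation}
Then
\[
 \|u\|_{N+1,-\sigma}\leq C_N\big(\|P[U]u\|_{N,-\sigma}+\|u\|_{0,-\sigma}+\|e^{-\sigma t}u\|_{H^{N+1}(\cM_{t_0})}\big).
\]
\end{prop}

\begin{proof}
We omit the weight $-\sigma$ from the notation and regard $P=P[U]$ as a linear operator, with leading coefficients $A^{ij}(z)$. Its coefficients are within $C\mu$ of those of $P[0]$ in $C^1$. For small $\mu$, every forward $w$ satisfies
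\begin{align}
 \|w\|_1&\leq C_\sigma(\|Pw\|+\|w\|),\label{EqI}\\
 \|w\|_1&\leq Cl^{-1}\|(P+2lv'D)w\|+C_l\|w\|,\qquad l\geq1,\label{EqII}\\
 \|w\|_2&\leq C\big(\|Pw\|+\|\pa_tw\|_1+\|\pa_xw\|_1+\|w\|_1\big),\label{EqIII}
\end{align}
with $C$ independent of $l$ and $\sigma$. For \eqref{EqI}, apply Proposition~\ref{PropEnergy}(c) to $e^{-\sigma t}\rho w$ with $\bar p=p_a$, using \eqref{EqPa}. For \eqref{EqII}, apply part (b) to $e^{-\sigma t}rw$ with $b=lv'+\sigma$. For \eqref{EqIII}, use the elliptic estimate for $\Delta_\omega$ on each sphere and absorb the second order part of $P-P_0$.

Put
\[
 \cE=\|Pu\|_N+\|u\|_N+\mu_N\|u\|_{N+1}+\|e^{-\sigma t}u\|_{H^{N+1}(\cM_{t_0})}.
\]
Let $u_l=\pa_t^{N-l}\pa_x^lu$ for $0\leq l\leq N$, and $y_l=\pa_t^{N-l}\pa_x^{l-1}u$ for $l\geq1$, with $y_0=0$. We claim that
\begin{equation}\label{EqComm}
 \Big\|Pu_l+l\sum(\pa_xA^{ij})\pa_i\pa_jy_l\Big\|+\sum_{|I|=N-1}\|P\pa^Iu\|\leq C_N\cE.
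\end{equation}
To see this, expand $\pa_t^{N-l}\pa_x^l(Pu)$ and $\pa^I(Pu)$ by the product and chain rules. Besides the displayed terms, there are four kinds.
\begin{itemize}
\item Terms $(\pa_tA^{ij})\pa^{N+1}u$. By \eqref{EqLate}, their coefficient is $O(\mu_N)$ for $t\geq t_0$.
\item Bounded functions times derivatives of $u$ of order at most $N$.
\item Derivatives of $V(z,U)u$, which are bounded by $C_N\|u\|_N$ by Moser's inequality.
\item If $U=u$, bounded functions times products of at least two derivatives of $W=(\pa u,\pa^2u)$, of total order at most $N-1$. By Moser's inequality, their $L^2(S_t)$ norm is at most $C_N\|W\|_{L^\infty(S_t)}\|u\|_{H^{N+1}(S_t)}$. Here $\|W\|_{L^\infty(S_t)}\leq C\mu_N$ for $t\geq t_0$.
\end{itemize}
Summing over unit slabs gives \eqref{EqComm}.

Since $\sum(\pa_xA^{ij})\pa_i\pa_j=2v'D\pa_x+O(\delta)\pa^2$, for $l\geq1$ we deduce from \eqref{EqComm} and \eqref{EqIII} that
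\[
 \|(P+2lv'D)u_l\|\leq Cl\delta\|y_l\|_2+C_N\cE\leq Cl\delta\big(\|u_{l-1}\|_1+\|u_l\|_1\big)+C_N\cE.
\]
The factor $l$ cancels against $l^{-1}$ in \eqref{EqII}. So for small $\delta$, independent of $N$,
\[
 \|u_l\|_1\leq\|u_{l-1}\|_1+C_N\cE.
\]
Also $\|u_0\|_1\leq C_N\cE$ by \eqref{EqI} and \eqref{EqComm}. This bounds all derivatives of order $N+1$ that contain at most one rotation field. Applying \eqref{EqIII} to $\pa^Iu$ with $|I|=N-1$, and using induction on the number of rotation fields, we get $\|u\|_{N+1}\leq C_N\cE$. Finally, take $\mu_N$ small, and remove $\|u\|_N$ by interpolation between $\|u\|_{N+1}$ and $\|u\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}}
Let $0<\alpha<\gamma$ and $\sigma=\alpha/6$, and write $|w|_{s,t}=\|w\|_{H^s(S_t)}$. Constants may now depend on $\alpha,m,g,q$.

\emph{Step 1: global existence.} Suppose that the solution exists on $\cM_T$, $T\geq0$, and that
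\begin{equation}\label{EqBoot}
 |u'|_{4,t}\leq\epsilon_1e^{-\alpha t/3},\qquad0\leq t\leq T,
\end{equation}
with $\epsilon_1$ small. If $m=0$, let $c$ be the value of $u$ at some point of $\{T\}\times X$; otherwise let $c=0$. Sobolev embedding and integration in $t$ give
\[
 \|u\|_{C^2(\cM_T)}\leq C\epsilon_1,\qquad\|u-c\|_{C^2(S_t)}\leq C\epsilon_1e^{-\alpha t/3}.
\]
In particular $c$ is admissible. Put
\[
 K=\epsilon+\sup_{0\leq t\leq T}e^{\alpha t}|u'|_{0,t}.
\]
Integrating in $t$, we see that $|u|_{0,t}\leq CK$. Since $A^{ij}(z,0,0)$ is stationary, \eqref{EqLate} holds for $U=u$, $N=7$ and $t_0=0$ when $\epsilon_1$ is small. Proposition~\ref{PropGrowth} and \eqref{EqSmallf} give $|u'|_{7,t}\leq CKe^{\alpha t/6}$. By interpolation,
\begin{equation}\label{EqInterp}
 |u'|_{j,t}\leq CKe^{-(1-j/6)\alpha t},\qquad0\leq j\leq7.
\end{equation}
Now
\begin{equation}\label{EqFrozen}
 P[c]u=f+(P[c]-P[u])u,
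\end{equation}
and
\[
 |(P[c]-P[u])u|_{1,t}\leq C\|u-c\|_{C^2(S_t)}|u'|_{2,t}\leq C\epsilon_1Ke^{-\alpha t}.
\]
Since $\alpha<\gamma$, applying \eqref{EqDecay} on $\cM_t$ for each $t\leq T$ gives $K\leq C\epsilon+C\epsilon_1K$. Fix $\epsilon_1$ so small that this implies $K\leq C\epsilon$. If $\epsilon$ is small, \eqref{EqInterp} with $j=4$ then improves \eqref{EqBoot} by a factor $\frac12$. By continuity and (T1), the solution is global, smooth and unique, and \eqref{EqInterp} holds for all $t\geq0$. In particular, $u$ converges uniformly to an admissible constant, which we now call $c$.

\emph{Step 2: decay of all derivatives.} For $U=u$ and for $U=c$, the left side of \eqref{EqLate} tends to zero as $t\to\infty$. For its first term, this follows from (H2) if $m=0$, and from $U\to0$ if $m>0$. Hence Proposition~\ref{PropGrowth} applies for every $N$, with $t_0$ depending on $N$ and with no further condition on $\epsilon$. It gives $|u'|_{N,t}=O(e^{\sigma t})$ for every $N$. Interpolating with $|u'|_{0,t}=O(e^{-\alpha t})$, we obtain
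\[
 |u-c|_{s,t}=O(e^{-2\alpha t/3})\qquad\text{for every }s.
\]
The last term in \eqref{EqFrozen} is therefore $O(e^{-4\alpha t/3})$ with all its derivatives. So $\|P[c]u\|_{N,\alpha}<\infty$ on $\cM_\infty$ for every $N$.

\emph{Step 3: the weight $\alpha$.} Fix $s$, and choose $N>s$ so large that
\[
 \beta:=\gamma-\frac sN(\gamma+\sigma)>\alpha.
\]
Choose an integer $t_0\geq0$ for which \eqref{EqLate} holds with $U=c$. Let $\tilde u=\chi(t)(u-c)$, where $\chi=0$ for $t\leq t_0+1$ and $\chi=1$ for large $t$. By a partition of unity and Step~2, $P[c]\tilde u=\sum_{j\geq t_0}F_j$, where $F_j$ is supported in $j\leq t\leq j+2$ and the sequence $e^{\alpha j}\|F_j\|_N$ is square summable. Then $\tilde u=\sum w_j$, where $w_j$ is the forward solution of $P[c]w_j=F_j$; it vanishes for $t\leq j$.

By \eqref{EqDecay}, we have $|w_j'|_{0,t}\leq Ce^{-\gamma(t-j)}\|F_j\|_1$, and hence $|w_j|_{0,t}\leq C\|F_j\|_1$. Proposition~\ref{PropGrowth} with $U=c$ then gives $|w_j'|_{N,t}\leq C_Ne^{\sigma(t-j)}\|F_j\|_N$. Interpolating and summing, we get for integers $i$
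\[
 e^{\alpha i}|\tilde u'|_{s,i}\leq C_N\sum_{t_0\leq j<i}e^{-(\beta-\alpha)(i-j)}\,e^{\alpha j}\|F_j\|_N.
\]
The right side is square summable in $i$, so $\|\tilde u'\|_{s,\alpha}<\infty$. Since $\tilde u\to0$ as $t\to\infty$, Hardy's inequality gives $\|\tilde u\|_{0,\alpha}<\infty$ as well. As $s$ was arbitrary, $u-c\in H^{\infty,\alpha}$. \qed

\end{document}
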